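# Explorable Heap Selection with Linear Travel

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent starts at the root of an infinite binary heap and learns the key of a node only by walking to it. How far must it walk to find the $n$th smallest key? Karp, Saks and Wigderson posed this problem in 1986 as a model of branch-and-bound search. The best previous bound is $O(n\log^3 n)$ expected moves, due to Borst, Dadush, Huiberts and Kashaev, who asked whether a superlinear lower bound holds when memory is unrestricted.

We show that the answer depends on randomization. We give a randomized algorithm that makes only $O(n)$ moves in expectation, and prove that deterministic algorithms need $\Omega(n\log n)$ moves. We then consider agents with $O(\log n)$ words of memory. For them we achieve $O(n\log n/\log\log n)$ expected moves, matching the known lower bound.

## 1 Introduction

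Imagine a branch-and-bound solver moving through its tree of subproblems. Each node carries a key, a lower bound on the solutions beneath it, and the keys increase away from the root. The solver wants to examine the nodes with the smallest keys. However, it sees a key only on reaching the node, and it pays for every edge it crosses. Karp, Saks and Wigderson [KSW86] abstracted this as the task of finding the $n$th smallest key in a heap while walking as little as possible. The task is now called *explorable heap selection*.

An agent that knew the answer could verify it in $O(n)$ moves, by a depth-first search that turns back at larger keys. Without this knowledge, the natural strategy is to always explore below the smallest available key. This can cost $\Theta(n^2)$: put the odd keys on one path leaving the root and the even keys on another.

Much better strategies exist. The algorithms of [KSW86] make $n\cdot\exp(O(\sqrt{\log n}))$ moves. Borst, Dadush, Huiberts and Kashaev [BDHK25] gave a randomized algorithm with $O(n\log^3 n)$ expected moves and $O(\log n)$ words of memory. They also proved that an algorithm with $s$ words needs $\Omega(n\log_s n)$ expected moves. This bound is trivial for large $s$, and they left the following question open.

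> *Does a superlinear lower bound hold even if the agent can remember everything it sees?*

### 1.1 Our Results

Our main result answers this question for randomized algorithms. As in [BDHK25], the heap is fixed before the algorithm flips its coins.

**Theorem 1.1 (Linear Travel).** *There is a randomized algorithm for explorable heap selection that is always correct and makes $O(n)$ moves in expectation.*

This is optimal, since the answer may lie at depth $n-1$. The algorithm uses $n$ only to decide when to stop, so removing its stopping rule gives the following.

**Corollary 1.2 (Searching for a Goal).** *There is a single randomized walk that, for every heap and every $n$, visits the $n$ smallest nodes within $O(n)$ expected moves. In particular, it reaches a hidden goal at an expected cost linear in the rank of the goal's key.*

For deterministic algorithms, the question has the opposite answer.

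**Theorem 1.3 (Deterministic Lower Bound).** *Every deterministic algorithm makes $\Omega(n\log n)$ moves on some heap, regardless of its memory.*

Finally, we return to small memory, which was the original motivation of [KSW86].

**Theorem 1.4 (Logarithmic Memory).** *There is a randomized algorithm that is always correct, uses $O(\log n)$ words, and makes $O(n\log n/\log\log n)$ moves in expectation.*

By the lower bound of [BDHK25], this is optimal among all algorithms with polylogarithmic memory. All our bounds count moves and do not charge for internal computation. The constants are large, and we have not tried to reduce them.

### 1.2 Our Techniques

The two-path example is easily handled by exploring the paths in runs of doubling length. But such examples can be nested at every scale, and a constant-factor loss at each scale would compound.

We control this loss with the load-balancing idea that Banerjee, Cohen-Addad, Gupta and Li [BCGL23] developed for searching trees with distance predictions. They give each subtree a *load*, which counts explored nodes that could be charged if the goal lay in that subtree. Keeping the loads balanced lets them pay for both wrong exploration and return trips, wherever the goal turns out to be.

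Our unknown is the $n$th smallest key $\theta$. The load of a frontier node $f$ counts the explored but unconfirmed nodes that would be below $\theta$ if $f$ were. We balance this load against the distance needed to reach $f$. A typical step explores a batch of nodes below some cutoff, and confines all remaining nodes below that cutoff to a small region. Batch nodes below $\theta$ pay for themselves. If some lie above $\theta$, then the rest of the region is no longer needed, and its edges pay instead. The balance ensures that no edge pays twice.

It remains to find a batch cheaply. We cut the region into pieces and recursively explore a random one. This yields a cutoff, and plain depth-first search explores the other pieces up to that cutoff. The random choice follows [BDHK25] and Chan's technique for randomized optimization [Cha99]. We show that it gives a strict *discount*: a batch of $m$ nodes needs recursive calls for only $0.85m$ nodes in expectation (§3). The discount outweighs the extra exploration, and the recursion solves to a linear bound (§4).

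With small memory the agent cannot store its batches. It keeps just one region and one cutoff, and uses the discount to pay for occasional restarts (§5). In the lower bound, an adversary denies the discount by choosing keys in the order of exploration. It then punishes short runs with travel and long runs with wasted work, at $\Omega(\log n)$ scales at once (§6).

### 1.3 Related Work

**Selection in Heaps.** If the agent can jump between known nodes for free, $O(n)$ time suffices deterministically, by a theorem of Frederickson [Fre93]. Kaplan, Kozma, Zamir and Zwick [KKZZ19] give a simpler algorithm using soft heaps; see also Berendsohn [Ber26]. These works do not bound travel, and Theorem 1.3 separates the two models. Pietracaprina et al. [PPSV13] adapt the approach of [KSW86] to parallel machines.

**Graph Searching and Exploration.** From [BCGL23] we take the balancing principle and the division of the analysis into extra exploration and movement cost. Their lemmas concern distance predictions, and we do not use them. Recent advances in online exploration [BCZ26, CM26] treat problems where every node must be visited, whereas our difficulty is deciding which nodes to visit. The recursive two-branch shape of our lower bound is familiar from layered graph traversal [FFK+98, BCR23]. There the benchmark is the depth of the goal, rather than its rank.

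## 2 Problem Setup and Definitions

The input is an infinite rooted binary tree with distinct real keys that increase from parent to child. We identify a node with its key, so "smaller", $\min$ and $\max$ refer to keys. The agent starts at the root and sees the key of its current node. It pays one unit to move to the parent or to a child of its choice. A word of memory holds a key or an $O(\log n)$-bit integer, and the agent's position takes no memory. To *open* a node is to visit both its children and come back.

A *front* is a finite nonempty set $R$ of visited nodes, none an ancestor of another. Let $T(R)$ be the set of descendants of $R$, including $R$ itself, and let
$$N(R,x):=|\{v\in T(R): v\le x\}|,$$
which may be infinite. Let $\operatorname{span}(R)$ be the number of edges in the smallest subtree containing $R$.

A finite set $Z\subseteq T(R)$ is *closed* if every node of $Z\setminus R$ has its parent in $Z$. The union of two closed sets is closed, and so is the set of the $m$ smallest nodes of a closed set. The *frontier* of $Z$ consists of the nodes outside $Z$ that lie in $R$ or have their parent in $Z$. Once $Z$ has been opened, its frontier is a front whose descendants are exactly $T(R)\setminus Z$. Moreover,
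$$R,\ Z\text{ and the frontier lie in a subtree with }\operatorname{span}(R)+2|Z|\text{ edges.}\tag{1}$$
If $N(R,x)$ is finite, $R^x$ denotes the frontier of $\{v\in T(R):v\le x\}$.

A *probe* of $R$ with cutoff $x$ and cap $m$ follows a walk through $R$ and runs a depth-first search from each node of $R$. It opens the nodes that are at most $x$, turns back at larger ones, and stops once $m$ nodes have been opened. It thus opens a closed set of $\min\{N(R,x),m\}$ nodes. Its cost is linear in $m$ plus the length of the walk. Our algorithms use a probe for every comparison of $N(R,x)$ with a number.

Throughout, $q:=2^{12}$ and $b:=2^{33}$. Let $H_m$ be the $m$th harmonic number, with $H_0=0$. Since $H_b<24$, we have $8H_b\le q/16$.

## 3 Narrowing to a Single Piece

Both algorithms use the following subroutine. Its input is a front $S$ partitioned into at most $b$ nonempty *pieces* $P_1,P_2,\dots$, an integer $r\ge1$, and a cutoff $U\le\infty$ with $N(S,U)\ge qr$. It has access to an *oracle* which, given a front $Q$, returns a value $x$ with $r\le N(Q,x)\le 2r$. The oracle will later be a recursive call.

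```
Algorithm 1: Narrow(P_1, P_2, ...; r, U)
  λ ← −∞
  loop
      J ← { j : N(P_j^λ, U) > 2r }
      if |J| ≤ 1: return U and the piece indexed by J (any piece if J is empty)
      choose j ∈ J uniformly at random
      x ← Oracle(P_j^λ, r)
      if N(S, x) < qr then λ ← x else U ← x
```

**Lemma 3.1 (Discount Lemma).** *Suppose Narrow returns $(U^*,P)$.*

1. *The value $U^*$ is at most the input cutoff, and $N(S,U^*)\ge qr$. At most $3br$ nodes of $T(S)\setminus T(P)$ are at most $U^*$.*
2. *There are at most $q+b$ oracle calls, each on a front $P_j^\lambda$ with $N(S,\lambda)<qr$. The remaining work consists of $O(1)$ probes with caps $O(r)$.*
3. *The expected number of oracle calls is at most $0.85q$.*

*Proof.* Since $j\in J$, the oracle's answer satisfies $\lambda<x<U$. Hence $\lambda$ only increases, $U$ only decreases, and $J$ only shrinks. The updates preserve $N(S,\lambda)<qr\le N(S,U)$. At the end, each piece other than $P$ has at most $2r$ descendants in $(\lambda,U^*]$. As $q+2b\le 3b$, this proves (1).

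An update of $\lambda$ raises $N(S,\lambda)$ by at least $r$, and an update of $U$ removes $j$ from $J$. This proves (2).

For (3), consider the nonnegative potential
$$\Psi:=q-N(S,\lambda)/r+8H_{|J|}.$$
Fix the state before a random choice, and let $m=|J|\ge2$. For $i\in J$, let $a_i$ and $a_i'$ be the $r$th and $(2r+1)$st smallest nodes of $T(P_i^\lambda)$. These do not depend on the choice, because the heap is fixed. If $j$ is chosen, then $a_j\le x<a'_j$, and there are two cases.

- If $\lambda$ is updated, each piece $i\in J$ with $a_i\le a_j$ adds at least $r$ to $N(S,\lambda)$. So $\Psi$ drops by at least $1$, and by at least $2$ unless $j$ minimizes $a_j$.
- If $U$ is updated, each $i\in J$ with $a'_i\ge a'_j$ leaves $J$. If there are $e_j$ such indices, $\Psi$ drops by at least $8e_j/m$.

The numbers $e_j$ form a permutation of $1,\dots,m$, so at least $(3m+1)/4$ indices have $e_j\ge m/4$. Whichever case occurs, each of these indices gives a drop of at least $2$, except that one may give a drop of only $1$. The expected drop is therefore at least
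$$\frac1m\left(\frac{3m+1}{2}-1\right)\ge\frac54.$$
Initially $\Psi\le q+8H_b\le\frac{17}{16}q$. Hence the expected number of calls is at most $\frac45\cdot\frac{17}{16}q=0.85q$. ∎

In particular, if each call has expected cost at most $\beta$ conditioned on the past, all the calls together have expected cost at most $0.85q\beta$.

## 4 The Linear-Travel Algorithm

We describe a procedure Select$(R,k)$ that returns the $k$th smallest node of $T(R)$. The agent starts and ends at $\min R$. Set $C:=b/2$ and $\kappa:=2^{18}$. These constants satisfy
$$1+\kappa(q+1)\le C/2,\qquad 17(2q+3)\le\kappa-2,\qquad 4(2q+3)\le C.\tag{2}$$

### 4.1 Definitions: Pending Nodes, Loads, and Scale

The procedure maintains a closed set $Z\subseteq T(R)$ of opened nodes, its frontier $F$, and a *base* $p\in Z\cup F$ where the agent waits between steps. A node that the agent opens joins $Z$ only when the algorithm says so. Each recursive call has its own $Z$.

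**Definition 4.1 (Settled and Pending Nodes).** A node of $Z$ is *settled* if it is smaller than $\min F$, and *pending* otherwise.

The settled nodes are exactly the nodes of $T(R)$ smaller than $\min F$. They remain settled as $Z$ grows.

**Definition 4.2 (Loads and Scale).** The *load* of $f\in F$ is the number of pending nodes smaller than $f$. For an integer $r\ge1$:

- $U(r)$ is the $r$th smallest pending node, or $\infty$ if there are fewer than $r$;
- $S(r):=\{f\in F: f<U(r)\}$ is the set of frontier nodes with load less than $r$;
- $X(r)$ is the smallest subtree containing $S(r)\cup\{p\}$, and $|X(r)|$ is its number of edges.

The *scale* is the least $r\ge1$ with $|X(r)|\le Cr$.

The scale exists because $X(r)$ is eventually constant. Every $S(r)$ contains $\min F$. If the scale $r$ is at least $2$, then $X(r-1)\subseteq X(r)$ and
$$|X(r-1)|>C(r-1)\ge Cr/2.\tag{3}$$

At scale $r$, an Euler tour of $X(r)$ has at most $br$ moves. Cut it into at most $b$ segments of at most $r$ moves, and assign each node of $S(r)$ to one segment containing it. The nonempty classes are the *pieces* of $S(r)$. Each piece lies in the subtree traced by its segment, which has at most $r$ edges.

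### 4.2 The Select Algorithm

Each step computes the scale and adds a *batch* $B$ to $Z$.

```
Algorithm 2: Select(R, k)
  Z ← ∅;  F ← R;  p ← min R
  while fewer than k nodes are settled
      r ← the scale;  S ← S(r)
      if r = 1                                          (greedy step)
          open min F;  B ← {min F}
      else if N(S, U(r)) < qr                           (clearing step)
          B ← { v ∈ T(S) : v ≤ U(r) }
      else                                              (narrowing step)
          (U, P) ← Narrow(pieces of S; r, U(r)), with Select as the oracle
          B1 ← { v ∈ T(S) \ T(P) : v ≤ U }
          B2 ← the nodes opened by a probe of S with cutoff U and cap qr
          B ← the qr smallest nodes of B1 ∪ B2
      Z ← Z ∪ B;  update F
      if min F ∈ T(S) then p ← min F
      walk to p
  walk to min R and return the k-th smallest settled node
```

By Lemma 3.1, a probe with cap $3br$ finds $B_1$, and $|B_2|=qr$. Every batch is a nonempty closed subset of $T(S)$ with at most $qr$ nodes. In particular, $Z$ stays closed.

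**Claim 4.3.** *After a narrowing step, every node of $T(R)\setminus Z$ smaller than $\max B$ lies in $T(P)$. After a clearing step there is no such node.*

*Proof.* Such a node $v$ descends from a node $f$ of the old frontier with $f\le v<\max B\le U(r)$. So $f\in S$ and $v\in T(S)$. A clearing step would have put $v$ in $B$. In a narrowing step, $v\notin T(P)$ would give $v\in B_1$, and then $v<\max B$ would give $v\in B$. ∎

### 4.3 Analysis of the Select Algorithm

Define the *size* $z$ and the *budget* $\sigma$ of a call by
$$z:=\operatorname{span}(R)+2k,\qquad \sigma:=k+\frac{z}{\kappa-2}.$$
We first show that $Z$ contains little beyond the $k$ nodes we want, and then bound the cost per node of $Z$.

**Lemma 4.4 (Little Extra Exploration).** *If the recursive calls return correct answers, then $|Z|\le\sigma$ at all times.*

**Lemma 4.5 (Linear Movement).** *There is an absolute constant $K$ such that Select$(R,k)$ returns the correct answer at expected cost at most $K\sigma$.*

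Theorem 1.1 follows by taking $R=\{\text{root}\}$ and $k=n$. Corollary 1.2 follows because the steps of the outermost call do not depend on $k$.

### 4.4 Bounding the Extra Exploration

*Proof of Lemma 4.4.* Let $\theta$ be the $k$th smallest node of $T(R)$. Fewer than $k$ nodes are settled at the start of any step, so $\min F\le\theta$ at that time.

We use a subscript $t$ for the objects of step $t$. Let $u_t=\max B_t$, and let $e_t$ be the number of nodes of $B_t$ larger than $\theta$. Greedy steps have $e_t=0$. For a narrowing step, let $P_t$ be the returned piece and $Y_t$ the subtree traced by its segment. For a clearing step, let $Y_t$ be empty.

In each step $t$ with $e_t>0$ and scale $r$, we will mark $\kappa e_t$ previously unmarked edges of $X_t(r-1)$ that lie outside $Y_t$. We show by induction on $t$ that enough such edges exist.

Consider an earlier step $s$ with $e_s>0$, so that $u_s>\theta$. At the start of every step after $s$ we have $\min F<u_s$. By Claim 4.3, step $s$ was a narrowing step, and $\min F\in T(P_s)$ at all those times. Hence the base moved into $T(P_s)$ at the end of step $s$, and it is still in $T(P_s)$ at the start of step $t$.

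Let $\Gamma_s$ be the connected subtree formed by $Y_s$ and $T(P_s)$. The edges marked in step $s$ lie outside $\Gamma_s$. Indeed, they avoid $Y_s$, and the tree from which they were chosen has no edge below the frontier of that time.

Now suppose $X_t(r-1)$ contains an edge marked in step $s$. Since $\Gamma_s$ is connected and contains the base, some $f\in S_t(r-1)$ lies outside $T(P_s)$. Claim 4.3 then gives
$$u_s<f<U_t(r-1).$$
The $e_s$ nodes of $B_s$ above $\theta$ are still pending at step $t$, and they are smaller than $U_t(r-1)$. Fewer than $r$ pending nodes are smaller than $U_t(r-1)$, and the batches are disjoint. So the values $e_s$ of all such steps $s$ sum to less than $r$, and $X_t(r-1)$ contains at most $\kappa r$ marked edges.

By (3) and (2), the number of unmarked edges of $X_t(r-1)$ outside $Y_t$ is at least
$$Cr/2-r-\kappa r\ \ge\ \kappa qr\ \ge\ \kappa e_t.$$
This completes the induction.

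At any time, let $E$ be the number of nodes of $Z$ above $\theta$, so that $|Z|\le k+E$. We have marked $\kappa E$ distinct edges, all in the subtree described in (1). Therefore
$$\kappa E\le\operatorname{span}(R)+2|Z|\le z+2E,$$
which gives $E\le z/(\kappa-2)$. ∎

### 4.5 Bounding the Movement Cost

*Proof of Lemma 4.5.* By Lemma 3.1, there is an absolute constant $c_1$ such that a step of scale $r$ costs at most $c_1r$ outside its recursive calls. This includes walking to and from those calls and walking to the new base. Set $K:=20(c_1+\kappa)$. We use induction on $z$.

As long as the recursive calls so far have been correct, Lemma 4.4 shows that the subtree in (1) has at most $\operatorname{span}(R)+2\sigma\le2z$ edges. By (3), a narrowing step then has $r<4z/C$. Each of its calls asks for $r$ nodes below a front of span at most $r+2qr$. By (2), such a call has size at most $(2q+3)r<z$ and budget at most $\frac{18}{17}r$. By induction it is correct, and its expected cost is at most $\frac{18}{17}Kr$.

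Thus all recursive calls are correct. Each step enlarges $Z$, so the loop ends within $\sigma$ steps, and the answer is correct. The cost has three parts.

- A greedy or clearing step of scale $r$ settles at least $r$ new nodes. For a clearing step, this holds because $U(r)$ is finite and $\min F>U(r)$ afterwards. These steps cost at most $c_1\sigma$ in total.
- Conditioned on the past, a narrowing step of scale $r$ has expected cost at most
$$c_1r+0.85q\cdot\tfrac{18}{17}Kr\le(c_1+0.9K)\,qr.$$
It adds exactly $qr$ nodes to $Z$, so these steps have total expected cost at most $(c_1+0.9K)\sigma$.
- The final walk costs at most $2z\le2\kappa\sigma$.

The sum is at most $(0.9K+2c_1+2\kappa)\sigma=K\sigma$. ∎

## 5 Selection with Logarithmic Memory

We now prove Theorem 1.4. The agent can no longer store $Z$, so we work only with fronts that have short descriptions.

### 5.1 Definitions

A *$\lambda$-boundary node* is a node larger than $\lambda$ whose parent, if it has one, is at most $\lambda$. From any such node, the agent can continue a left-to-right depth-first search that turns back at $\lambda$-boundary nodes.

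**Definition 5.1 (Window).** A *window* $W$ with *floor* $\lambda$ is the set of $\lambda$-boundary nodes met by a finite stretch of this search that starts and ends at such nodes. Its *width* $w(W)$ is one plus the number of moves in the stretch.

The root alone is a window of width $1$ and floor $-\infty$. A window is described by its floor and its first and last keys. The agent can traverse it in either direction, or probe it, using $O(1)$ words. No stack is needed, because comparing keys reveals in $O(1)$ moves whether a node is a left child. From any descendant of a window, the agent returns to the window by climbing to the boundary.

We use two further facts.

- If $x\ge\lambda$ and $N(W,x)$ is finite, then $W^x$ is a window with floor $x$. Each opened node adds four moves to the search, so $w(W^x)\le w(W)+4N(W,x)$.
- If $w(W)\ge b$, cutting the stretch evenly partitions $W$ into at most $b$ windows of width at most $2w(W)/b$. These are its *pieces*.

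### 5.2 The Advance Algorithm

The procedure Advance$(W,k)$ returns a value $x$ with $k\le N(W,x)\le2k$. It uses global integer parameters $L=\Theta(\log n/\log\log n)$ and $h=\lceil\sqrt L\rceil$. We take $L$ large enough that $L\ge\max\{12b,qh\}$ and $h\ge10$; further conditions appear in (4) below.

The procedure keeps a threshold $x$, a window $V\subseteq W^x$, a cutoff $u$, and a progress counter $c$. Between steps the agent waits at the first node of $V$.

```
Algorithm 3: Advance(W, k)
  z ← w(W) + 4k;  g ← z/h
  x ← floor of W;  V ← W;  u ← ∞;  c ← 0
  while c < k
      if N(V, u) < 3g                                   (reset)
          x ← u;  c ← N(W, x);  V ← W^x;  u ← ∞
      else if w(V) ≤ g                                  (recursive step)
          Raise(Advance(V, min{⌊g⌋, k − c}))
      else if w(V) ≤ L                                  (greedy step)
          Raise(min V)
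      else                                              (narrowing step)
          r ← ⌈w(V)/L⌉
          (y, P) ← Narrow(pieces of V; r, u), with Advance as the oracle
          if N(P, y) ≥ 3g then V ← P; u ← y             (the step shrinks)
          else Raise(y)                                 (the step advances)
  return Trim(W, x, k)

  Raise(y):  x ← y;  c ← c + N(V, y);  V ← V^y
```

Trim returns $x$ if $N(W,x)\le2k$. Otherwise it traverses the nodes of $T(W)$ that are at most $x$, samples each independently with probability $1/k$, and keeps the smallest sample $y$. It returns $y$ if there is a sample and $k\le N(W,y)\le2k$, and otherwise tries again. Each attempt succeeds with probability
$$(1-1/k)^{k-1}-(1-1/k)^{2k}\ge e^{-1}-e^{-2}.$$

### 5.3 Analysis of the Advance Algorithm

Call $z$ the *size* of the call. Divide its steps into *epochs*, each ending with a reset or with the last step.

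**Lemma 5.2 (Cost of a Step).** *Advance is correct. A call made by a recursive step has size at most $5z/h$, and a call made by a narrowing step has size at most $z/2$. Moreover, for an absolute constant $c_2\ge1$:*

1. *a step other than a reset costs at most $c_2\max\{w(V),g\}$ outside its calls;*
2. *a reset costs at most $c_2z$;*
3. *the work after the loop has expected cost at most $c_2z$.*

*Proof.* We use induction on $z$. The steps preserve $c\le N(W,x)$ and $w(V)\le w(W)+4c$. Hence $w(V)\le z$ at the start of every step.

A recursive step makes a call of size at most $5g$. It passes at most $2g$ nodes of $T(V)$, so it keeps $x\le u$. A greedy step does too, since $N(V,u)>0$.

In a narrowing step we have $r\le2w(V)/L$. Thus $qr\le3g\le N(V,u)$, as Narrow requires, and its output satisfies $y\le u$. Its calls have size at most $2w(V)/b+4qr+4r\le z/2$. If the step advances, then
$$N(V,y)\le3g+3br\le3g+w(V).$$
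Together with Lemma 3.1, these bounds give (1).

Next we bound the number of nodes of $T(W)$ that are at most $u$, lie outside $T(V)$, and are not counted by $c$. There are none at the start of an epoch. Only a shrinking step creates them, and it creates at most $3br\le6b\,w(V)/L$.

A shrinking step at least halves $w(V)$. The initial width of an epoch and all increases before its last step sum to at most $z$. So the widths at which shrinking steps occur in one epoch sum to at most $2z$, and there are at most $12bz/L\le z$ uncounted nodes.

It follows that each step raises $c$ by at most $3g+z$, and that $N(W,x)\le c+z=O(z)$ throughout. This gives (2) and (3).

Finally, a shrinking step decreases $w(V)$, every reset follows a shrinking step in its epoch, and all other steps increase $c$. As $c$ never decreases, the loop ends. At that point $N(W,x)\ge k$, so Trim returns a valid answer. ∎

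Set $\rho:=3c_2$ and $A:=24q\rho$. Let $d(z)$ be the least integer $d\ge0$ with $z\le(h/5)^d$. We choose $L$ so that also
$$\rho L\ge400qAh\qquad\text{and}\qquad\rho L\ge7A\cdot d(4n+1).\tag{4}$$
The first condition holds once $L$ exceeds an absolute constant. Since $d(4n+1)=O(1+\log n/\log L)$, some $L=\Theta(\log n/\log\log n)$ satisfies all our conditions.

**Lemma 5.3 (Cost of a Call).** *A call of size $z\le4n+1$ has expected cost at most*
$$\bigl(\rho L+7A\,d(z)\bigr)\,k+A\,w(W).$$

*Proof.* We use induction on $z$. In this proof write $K:=\rho L+7A\,d(z)$. By (4), we have $\rho L\le K\le2\rho L$ and $Ah\le K/(400q)$.

We give each step a *charge* that depends only on the state at its start and bounds its conditional expected cost. We then bound the sum of the charges on every execution.

**The charges.** A reset is charged $c_2z$. A greedy step is charged $c_2w(V)\le K/3$. A recursive step that asks for $k'$ nodes reduces $d$ by at least one, so we charge it
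$$(K-7A)k'+(A+c_2)g.$$

In a narrowing step $w(V)\le Lr$. Each oracle call therefore has expected cost at most
$$Kr+A\left(\frac{2L}{b}+4q\right)r\le1.02\,Kr.$$
Here we used $2AL/b\le48qK/b\le K/100$ and $4qA\le K/100$. The other work costs at most $c_2Lr\le Kr/3$. By Lemma 3.1 we may charge the step $0.9Kqr$. Since $r\le2w(V)/L$,
$$0.9Kqr\le A\,w(V)/6.\tag{5}$$

**All steps but the last.** Let $\Phi:=A\,w(V)/3$. The *amortized charge* of a step is its charge plus the increase in $\Phi$. Write $\Delta c$ for the increase in $c$. A call to Raise increases $\Phi$ by at most $\frac43A\,\Delta c$.

- A recursive step that is not last has $k'=\lfloor g\rfloor\ge g/2$ and $\Delta c\ge k'$. Its amortized charge is at most $(K-2A)\Delta c$.
- A greedy step has $\Delta c=1$, and an advancing step has $\Delta c\ge qr$. Each has amortized charge at most $0.91K\,\Delta c$.
- A shrinking step at least halves $\Phi$. By (5), its amortized charge is at most zero.
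- A reset that is not last leaves $w(V)\le z$. Its amortized charge is at most $Az=Ahg\le0.01Kg$.

To pay for a reset, consider the last shrinking or recursive step of its epoch. One exists because $u$ is finite. Immediately after that step, $N(V,u)\ge3g-2g=g$. By the end of the reset, all these nodes have been counted by $c$. So steps other than recursive steps contribute at least $g$ to $c$ in this epoch, and a surcharge of $0.01K$ on each such unit pays for the reset.

Let $c^*<k$ be the value of $c$ before the last step. Since $0.92K\le K-2A$, all charges before that step sum to at most
$$(K-2A)c^*+A\,w(W)/3.$$

**The last step.** If it is recursive, its charge is at most $(K-2A)(k-c^*)+(A+c_2)z/10$. Otherwise its charge is at most $Az/6$, using (5) for a narrowing step. Together with the work after the loop, this adds at most $(K-2A)(k-c^*)+Az/2$.

Since $z=w(W)+4k$, the total is at most $Kk+A\,w(W)$. ∎

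*Proof of Theorem 1.4.* Run Advance$(\{\text{root}\},n)$. By Lemma 5.3, it returns $x$ with $n\le N(\{\text{root}\},x)\le2n$ at expected cost $O(nL)$. Each call stores $O(1)$ words, and sizes at least halve along the recursion. So $O(\log n)$ words suffice.

We finish by standard sampling, in the style of [FR75, MP80]. Maintain an interval of *candidates* that contains the answer $\theta$, initially all nodes at most $x$. In each round, draw $s=\lceil\log_2n\rceil+8$ independent uniform candidates and compute their ranks. This takes $O(1)$ traversals of the nodes at most $x$, and $O(s)$ words. Discard every sample other than $\theta$, together with all candidates beyond it as seen from $\theta$. Stop when one candidate remains.

Suppose there are $m\ge1$ candidates other than $\theta$. One that is $i$ positions from $\theta$ survives the round with probability $(1-\frac{i}{m+1})^s$. Summing over both sides, the expected number of survivors other than $\theta$ is at most $2(m+1)/(s+1)\le4m/s$. After $t$ rounds it is at most $2n(4/s)^t$. Hence the expected number of rounds is $O(\log n/\log\log n)$, and each costs $O(n)$. ∎

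## 6 The Deterministic Lower Bound

### 6.1 Definitions: Live Nodes and Tips

The adversary chooses each key when its node is first visited. Every visited node is *live* or *dead*. Every live key is smaller than every dead key, and the parent of a live node is live. Some unvisited children of live nodes are designated as *tips*. The root is live.

When the agent first visits a tip, that node is *created* as a live node. It receives a key above all live keys and below all dead keys. Any other newly visited node is dead and receives a key above all keys used so far. Both rules respect heap order.

The adversary may withdraw tips. It may also *kill* the $m$ most recently created live nodes, making them dead and withdrawing the tips below them. These are the $m$ largest live nodes, so the invariants are preserved without changing any key.

**Claim 6.1.** *A correct algorithm cannot stop while there is a tip and there are fewer than $n$ live nodes.*

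*Proof.* Choose an open interval that lies above the live keys and below the dead keys, and that excludes the algorithm's answer. Give the whole subtree of the tip heap-ordered keys in this interval. Give all other unvisited nodes heap-ordered keys above everything else. The $n$th smallest key of this heap lies in the interval, so the answer is wrong. ∎

### 6.2 The Adversary

We define strategies $\mathcal A_j$ recursively. Each starts at a tip $v$ and controls the tips in the subtree of $v$.

Strategy $\mathcal A_0$ grows a path: when its tip is visited, the left child becomes the tip.

For $j\ge1$, let $\tau:=6\cdot4^j$. Strategy $\mathcal A_j$ runs in *rounds*, each starting at a tip called its *fork*. The first fork is $v$. When the fork is visited, both its children become tips. Each child starts an *arm*, a path of $4^j$ nodes revealed one tip at a time. When the last node of an arm is visited, a copy of $\mathcal A_{j-1}$ starts at its left child. An arm and its copy form a *side*.

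An *excursion* is a maximal period that the agent spends in the subtree of the first node of an arm. The round ends when, during a single excursion, the number of live nodes of that side's copy has risen by $\tau$. The adversary then:

1. kills the $\tau$ most recently created live nodes;
2. stops both sides and withdraws all their tips, except one tip on the other side;
3. starts a new round with that tip as its fork.

After each move, inner strategies act before outer ones.

### 6.3 Analysis

The *nodes of a strategy* are those created under it, including under its sub-strategies. Let $\ell$ be the number of them that are currently live. Let $M$ be the number of moves so far that entered one of them from its parent.

**Lemma 6.2 (Cost per Live Node).** *While $\mathcal A_j$ runs from $v$, the following hold.*

1. *It has a tip.*
2. *A move raises $\ell$ by at most one. A kill removes only nodes of the strategy created since the agent last entered $v$ from its parent.*
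3. *$M\ge\gamma_j(\ell-6\cdot4^j)$, where $\gamma_j:=1+j/6$.*

*Proof.* All three statements are immediate for $j=0$. Let $j\ge1$, and assume them for $j-1$.

By (2) for a copy, its kills during an excursion affect only nodes created in that excursion. So when a round ends, the copy has exactly $\tau$ live nodes created in the current excursion. They are the most recent live nodes overall, because the arm was completed before them and the agent has stayed on this side since. These are therefore the nodes killed, which proves (2).

The other side is unaffected by this kill. It has a tip, either on its arm or, by induction, in its copy. Hence the next round can start, which proves (1).

For (3), consider one side of one round. Let $m$ be the number of live nodes of its copy, counted just before the final kill if the round has ended. Put $m=0$ if the copy has not started.

Each excursion raises this number by at most $\tau$, and an excursion that raises it descends the whole arm. So the nodes of the arm have been entered at least $4^jm/\tau=m/6$ times. By induction, the side contributes at least
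$$m/6+\gamma_{j-1}(m-\tau/4)\ \ge\ \gamma_j(m-\tau/4)$$
to $M$.

Let $m_1$ and $m_2$ be these numbers for the two sides. The fork and the arms have at most $1+2\cdot4^j\le\tau/2$ nodes. So before its final kill, the round has $\ell'\le m_1+m_2+\tau/2$ live nodes. Its contribution to $M$ is at least
$$\gamma_j(m_1+m_2-\tau/2)\ \ge\ \gamma_j(\ell'-\tau).$$

A finished round retains exactly $\ell'-\tau$ live nodes, so it contributes at least $\gamma_j$ for each of them. Different rounds have disjoint sets of nodes, and only one round is unfinished. Summing over the rounds gives (3). ∎

*Proof of Theorem 1.3.* Let $n\ge13$, and let $j$ be the largest integer with $6\cdot4^j\le(n-1)/2$. Run $\mathcal A_j$ from the left child of the root. By Claim 6.1 and Lemma 6.2, the algorithm cannot stop before $\ell\ge n-1$. It therefore makes at least
$$\left(1+\frac j6\right)\frac{n-1}{2}=\Omega(n\log n)$$
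moves. After that many moves, extend the assigned keys to a full heap. Since the algorithm is deterministic, it makes the same moves on this fixed heap. ∎

The same adversary defeats an always-correct randomized algorithm if keys may be chosen adaptively. So Theorem 1.1 needs the assumption that the heap is fixed in advance.

## 7 Closing Remarks

The randomized travel cost of explorable heap selection is $\Theta(n)$ with unrestricted memory and $\Theta(n\log n/\log\log n)$ with logarithmic memory. Without randomization, linear travel is impossible.

Two questions remain. We do not know whether the deterministic bound $\Omega(n\log n)$ is tight. We also do not know whether $O(n\log_s n)$ expected moves suffice for every memory size $s$ between $\log n$ and $n$. Select relies on remembering its pending nodes individually, so such a tradeoff may require a compact way to summarize the loads.
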